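\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathbf i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A sharp KAM theorem with large perturbation\\ and the stability of networks of Duffing oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=\ve^{-a}H_0(I)+\ve^{-b}R(\theta,t,I)$, $a>b$, be analytic and periodic in time, with $H_0$ non-degenerate. We prove that the complement of the KAM tori has measure $O(\ve^{(a-b)/2})$. This order is optimal; the earlier bounds were logarithmic. If $R$ is only of Sobolev class $H^s$ in time, tori are guaranteed exactly when $s>1/2+b/a$, and we find the optimal order of the measure for every such $s\ne3/2$. As an application, most large solutions of a finite network of Duffing oscillators are quasi-periodic, under a regularity condition independent of the size of the network. With smooth coefficients almost every solution is recurrent. However, two oscillators with an analytic linear coupling can have unbounded solutions.
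\end{abstract}

\section{Introduction}

A periodic force can drive a linear oscillator to infinity by resonance. For the hardening spring
\[
\ddot x+2x^3=p(t),\qquad p(t+2\pi)=p(t),
\]
the frequency grows with the amplitude, and Morris \cite{Morris} deduced from Moser's twist theorem \cite{Moser} that every solution is bounded. This property is called Lagrange stability. Dieckerhoff and Zehnder \cite{DZ} proved it for
\begin{equation}\label{scalar}
\ddot x+x^{2n+1}+\sum_{j=0}^{2n}p_j(t)x^j=0,\qquad n\ge1,
\end{equation}
with smooth periodic coefficients. Recently Lai \cite{Lai} determined how much regularity is needed. In particular, the critical H\"older exponent of $p_j$ is $(j-1)/n-1/2$ when this number is positive.

The corresponding problem for a network of $m$ oscillators is
\begin{equation}\label{net}
\ddot x_j+x_j^{2n+1}+\frac{\p F}{\p x_j}=0,\quad j=1,\dots,m,\qquad F(x,t)=\sum_{|\alpha|\le 2n+1}p_\alpha(t)x^\alpha ,
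\end{equation}
where the $p_\alpha$ are real and $2\pi$-periodic. At amplitude $1/\ve$, action-angle variables turn \eqref{net} into a system with Hamiltonian
\begin{equation}\label{H}
H=\ve^{-a}H_0(I)+\ve^{-b}R(\theta,t,I),\qquad (\theta,t)\in\T^{d+1},\quad a>b\ge0,
\end{equation}
where $d=m$, $a=n$ and $b=n-1$. Classical KAM theory does not apply directly. Indeed, the resonances with the forcing are spaced $\ve^a$ apart in the actions, while the perturbation moves the actions by $\ve^{a-b}$. For $d\ge2$, small divisors also obstruct the preliminary averaging used for \eqref{scalar}.

Yuan, Chen and Li \cite{YCL} proved a KAM theorem for \eqref{H} with analytic $R$. It excludes a set of actions of measure $O((\log\frac1\ve)^{-C})$. Chen \cite{Chen} treated $R\in C^\ell$ with $\ell>2(d+1)(5a-b+2ad)/(a-b)$, excluding measure $O((\log\frac1\ve)^{-2})$. For \eqref{net} this requires more than $2(m+1)(4n+2nm+1)$ derivatives of the coefficients. Both papers conclude that \eqref{net} is stable for ``almost all'' initial data. What their arguments give is that the proportion of bounded solutions tends to one at large amplitude; see \cite[Remark 1.3]{Chen}.

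In this paper we determine the optimal measure estimate for \eqref{H} and the optimal regularity in time. We then study the solutions of \eqref{net} that lie off the tori.

We first fix notation. Let $\T=\R/2\pi\Z$, let $D\subset\R^d$ be a compact cube, and let $\T^d_\rho$ and $D_\rho$ be the complex $\rho$-neighborhoods of $\T^d$ and $D$. Vectors carry the Euclidean norm, $\Leb$ is Lebesgue outer measure, and $\|f\|_{H^s}^2=\sum_l(1+|l|)^{2s}|\hat f(l)|^2$. The letters $C,c$ denote positive constants independent of $\ve$. We write $\nu\in DC(\gamma)$ if
\[
|k\cdot\nu+l|\ge\gamma|k|^{-d-2}\qquad\text{for all } k\in\Z^d\setminus\{0\},\ l\in\Z .
\]
A \emph{KAM torus} with frequency $\nu\in\bigcup_{\gamma>0}DC(\gamma)$ is an invariant continuous graph $I=U(\theta,t)$ over $\T^{d+1}$ with two properties. Its time sections are analytic Lagrangian graphs, and the period map on the section $t=0$ is analytically conjugate to the translation by $2\pi\nu$. The solutions on such a torus are quasi-periodic. Put
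\[
\mathcal G_\ve=\{(\theta,I)\in\T^d\times D:\ (\theta,0,I)\text{ lies on no KAM torus of \eqref{H}}\}.
\]

\begin{thm}\label{main}
Let $s>\frac12+\frac ba$, and put
\[
\kappa=\tfrac12\min\bigl\{a-b,\ a(s-\tfrac12)-b\bigr\},\qquad L=\log\tfrac1\ve,\qquad \omega=\p_IH_0 .
\]
Assume that
\begin{enumerate}
\item[(1)] $H_0$ and $R(\cdot,t,\cdot)$ are real analytic on $\T^d_\rho\times D_\rho$, and at each point of this set $|H_0(I)|\le M$ and $\|R(\theta,\cdot,I)\|_{H^s}\le M$;
\item[(2)] $|\det\p_I^2H_0|\ge1/M$ on $D$.
\end{enumerate}
Then there are $\ve_*,C>0$, depending only on $a,b,d,s,\rho,M,D$, such that the following hold for $0<\ve<\ve_*$.
\begin{enumerate}
\item[(i)] If $s\ne3/2$, then $\Leb\mathcal G_\ve\le C\ve^\kappa$. If $s=3/2$, then $\Leb\mathcal G_\ve\le\ve^\kappa L^C$. In particular, for $s>3/2$, and so for analytic $R$,
\[
\Leb\mathcal G_\ve\le C\ve^{(a-b)/2}.
\]
\item[(ii)] Let $C\ve^{(a-b)/2}\le\Delta\le1$ and $\ve^{a(s-1)-b}\Delta^{-s}L^C\le\gamma^2\le1$. Suppose that $I_0\in D$ satisfies $|k\cdot\omega(I_0)|\ge\Delta|k|$ for $0<|k|\le CL$, and that $\ve^{-a}\omega(I_0)\in DC(\gamma)$. Then there is a KAM torus with frequency $\ve^{-a}\omega(I_0)$.
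\end{enumerate}
\end{thm}

Neither the exponent $\kappa$ nor the range of $s$ can be improved.

\begin{thm}\label{sharp}
Let $D=[1,2]^d$, $a>b\ge0$ and $s\ge0$. There are $H_0$ and a family $R=R_\ve$, satisfying (1) and (2) with $\rho,M$ independent of $\ve$, such that for all small $\ve$:
\begin{enumerate}
\item[(i)] if $s>\frac12+\frac ba$, then $\Leb\mathcal G_\ve\ge c\,\ve^\kappa$;
\item[(ii)] if $s\le\frac12+\frac ba$, then there is no KAM torus.
\end{enumerate}
For $s\ge3/2$ one can take $R=\cos\theta_1$.
\end{thm}

For the network \eqref{net}, write $E_j=\frac12\dot x_j^2+\frac1{2n+2}x_j^{2n+2}$ and $E=\sum_jE_j$.

\begin{thm}\label{duff}
Let $s>\frac32-\frac1n$, and suppose that $p_\alpha\in H^{s_\alpha}$ with $s_\alpha=\max\{0,\,s-\frac{2n+1-|\alpha|}n\}$. Fix $0<\delta<1$. Among the initial data with $\delta A^{2n+2}\le E_j\le A^{2n+2}$ for all $j$, the proportion whose solution is not quasi-periodic is
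\[
O(A^{-\kappa}),\qquad \kappa=\tfrac12\min\{1,\ 1+n(s-\tfrac32)\},
\]
as $A\to\infty$, with an extra factor $(\log A)^C$ if $s=3/2$. The corresponding proportion in the whole set $\{E\le A^{2n+2}\}$ tends to zero.
\end{thm}

\begin{thm}\label{rec}
If all $p_\alpha$ are $C^\infty$, then every solution of \eqref{net} satisfies $E(t)=O(|t|^\delta)$ as $|t|\to\infty$, for every $\delta>0$. Moreover, Lebesgue almost every initial point is recurrent for the period map.
\end{thm}

\begin{thm}\label{unb}
For every $m\ge2$ and $n\ge1$ there is a real analytic $2\pi$-periodic function $p$ such that \eqref{net} with $F=-p(t)(x_1-x_2)^2$ has a solution with $\limsup_{t\to+\infty}E(t)=\infty$.
\end{thm}

\begin{rmk}
Theorem \ref{main}(ii) contains the KAM theorem of \cite{YCL}. The Diophantine conditions there imply ours with $\Delta$ and $\gamma$ equal to negative powers of $L$. Such values are allowed as soon as $s>1+b/a$, for instance when $R$ is $C^2$ in time. Unlike \cite{Chen}, we keep analyticity in $(\theta,I)$, which is automatic for \eqref{net}.
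\end{rmk}

\begin{rmk}
In Theorem \ref{duff}, $C^{3/2}$ coefficients suffice for all $m$ and $n$, and $C^2$ coefficients give the rate $A^{-1/2}$. The critical regularity of $p_\alpha$ is $(|\alpha|-2)/n-1/2$, which is Lai's exponent for a single oscillator. When it is positive, invariant tori at large energy can disappear below it, by \cite[Theorem 3]{Lai}.
\end{rmk}

\begin{rmk}
Theorem \ref{unb} shows that the Dieckerhoff--Zehnder theorem does not extend to networks. Theorem \ref{rec} shows that, for smooth coefficients, the solutions tending to infinity form a null set. We do not decide whether the unbounded recurrent solutions also form a null set.
\end{rmk}

The proofs use several known ideas. The square root law for small perturbations goes back to Lazutkin, Neishtadt \cite{Nei} and P\"oschel \cite{Pos}. As in \cite{YCL}, Section \ref{s2} averages over the fast angles and keeps a time-dependent integrable part. To avoid logarithmic losses, we work on balls whose radius is comparable to the distance from the nearest resonance, and we separate simple from double resonances (compare \cite{BC}). Section \ref{s3} gains half a derivative in time by a mean square estimate in the actions. This device appears for one degree of freedom in \cite[Section 2]{Lai}, where it selects one annulus at each large scale. Here it is carried out in several degrees of freedom and yields a measure estimate. Section \ref{s4} proves Theorems \ref{main} and \ref{sharp}, and Section \ref{s5} treats the network.

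\section{Normal form}\label{s2}

Put $\lambda=\ve^a$ and $\mu=\ve^{a-b}$. Then $\lambda\le\mu$ and $H=\lambda^{-1}(H_0+\mu R)$. The proof of Theorem \ref{main} uses the $H^s$ bound only through the weaker condition
\begin{equation}\label{cap}
\sum_{l\in\Z}w_l^{2s}|\hat R(\theta,l,I)|^2\le M^2,\qquad w_l=\min\{1+|l|,\lambda^{-1}\},
\end{equation}
on the Fourier coefficients in $t$. This will matter in Section \ref{s5}. Under \eqref{cap}, $R$ may be merely square integrable in $t$, and solutions are understood in Carath\'eodory's sense.

We cut $D$ into finitely many cubes, decrease $\rho\le1$ and increase $M\ge1$. We may then assume that, for a real symmetric matrix $\Omega$,
\begin{equation}\label{Om}
\|\Omega^{\pm1}\|\le M,\qquad \|\p^2H_0-\Omega\|\le\frac1{8M}\quad\text{on }D_\rho .
\end{equation}
Thus $\omega$ is bi-Lipschitz with constant $2M$.

For $f$ holomorphic in $(\theta,I)$ on a given domain, set
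\[
\|f\|_*^2=\int_0^{2\pi}\sup_{\theta,I}|f(\theta,t,I)|^2\,dt .
\]
The supremum of a holomorphic function on a proportionally smaller domain is bounded by a constant times its root mean square on the larger one. By Parseval's identity,
\begin{equation}\label{pars}
\|f\|_*^2\le C\sum_l\sup_{\theta,I}|\hat f(\theta,l,I)|^2,
\end{equation}
with the smaller domain on the left. For the same reason, after decreasing $\rho$ again, \eqref{cap} gives
\begin{equation}\label{cap2}
\sum_lw_l^{2s}\sup_{\T^d_\rho\times D_\rho}|\hat R(\theta,l,I)|^2\le C .
\end{equation}
Let $R_T$ be the part of $R$ with time frequencies $|l|\le T$, where $1\le T\le\lambda^{-1}$. Since $s>1/2$, we may also assume that on $\T^d_\rho\times D_\rho$
\begin{equation}\label{RT}
|R_T|\le C\quad\text{for }|\Im t|\le1/T,\qquad \|R-R_T\|_*\le CT^{-s}.
\end{equation}

We write $[P]$ for the mean of $P$ in $\theta$, and $P_\cN$ for the sum of its $\theta$-harmonics with $k\in\cN$. Let $|(\theta,I)|_r=|\theta|+|I|/r$, and let $B(I_0,r)$ be the ball with center $I_0$ and radius $r$. For a real center $I_0$ put
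\[
\cD(\rho,\sigma,r)=\{|\Im\theta|<\rho,\ |\Im t|<\sigma,\ |I-I_0|<r\},\qquad x\cD(\rho,\sigma,r)=\cD(x\rho,x\sigma,xr).
\]
Our bracket is $\{f,g\}=\p_\theta f\cdot\p_Ig-\p_If\cdot\p_\theta g$. Let $\Phi^u$ be the Hamiltonian flow of $\chi(\theta,t,I)$ with $t$ frozen. Then $\Phi=\Phi^1$ transforms $\lambda^{-1}\mathcal H$ into $\lambda^{-1}$ times
\begin{equation}\label{lie}
\mathcal H\circ\Phi-\lambda\int_0^1\p_t\chi\circ\Phi^u\,du .
\end{equation}

\begin{lem}[One averaging step]\label{step}
Let $q=2d+2$, $0<\delta\le\frac12$, and $\cD=\cD(\rho',\sigma,r)$ with $\rho/4\le\rho'\le\rho$. Let $\cN=-\cN$ be a finite subset of $\Z^d\setminus\{0\}$. Suppose that $h(t,I)$ and $P(\theta,t,I)$ are real analytic on $\cD$, with
\[
|P|\le e\le c\,\delta^qr^2,\qquad |k\cdot\p_Ih|\ge r\quad(k\in\cN).
\]
Then a symplectic change $\Phi:(1-\delta)\cD\to\cD$, periodic in $t$, transforms $\lambda^{-1}(h+P)$ into $\lambda^{-1}(h+P-P_\cN+P_+)$, where
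\[
|\Phi-\id|_r\le C\delta^{-q}\frac e{r^2},\qquad |P_+|\le C\delta^{-q}e\Bigl(\frac e{r^2}+\frac\lambda{r\sigma}\Bigr).
\]
\end{lem}

\begin{proof}
Take $\chi=\sum_{k\in\cN}\hat P(k,t,I)\mathrm e^{\ii k\cdot\theta}/(\ii k\cdot\p_Ih)$, so that $\{h,\chi\}=-P_\cN$. On $(1-\delta/3)\cD$ we have $|P_\cN|+r|\chi|\le C\delta^{-d}e$. By Cauchy's estimates, the vector field of $\chi$ has $|\cdot|_r$-norm at most $C\delta^{-d-1}e/r^2$ on $(1-2\delta/3)\cD$. Hence $\Phi^u$ maps $(1-\delta)\cD$ into this domain for $0\le u\le1$. By \eqref{lie},
\[
P_+=\int_0^1\bigl(\{P-(1-u)P_\cN,\chi\}-\lambda\p_t\chi\bigr)\circ\Phi^u\,du,
\]
and Cauchy's estimates give the bound.
\end{proof}

Define $K=C_0L$ by $\mathrm e^{-\rho K/32}=\lambda^{s+1}$. Let $c_1=\rho/(8M)$ and
\[
r(I)=c_1\min\Bigl\{1,\ \min_{0<|k|\le K}\frac{|k\cdot\omega(I)|}{|k|}\Bigr\},\qquad \beta=\sqrt\mu\,K^{d+1}.
\]
Let $k_0=k_0(I)$ be a primitive vector at which the inner minimum is attained. Let $C_1$ be a large constant, to be fixed before $\ve_*$. We call $I\in D$ \emph{admissible} if one of the following holds:
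\begin{enumerate}
\item[(A)] $r(I)\ge C_1\sqrt\mu$;
\item[(B)] $C_1\sqrt\mu>r(I)\ge C_1\sqrt\mu\,|k_0|^{-d-1}$, and $|k\cdot\omega(I)|\ge\beta|k|$ whenever $|k|\le K$ and $k\notin\Z k_0$.
\end{enumerate}

\begin{lem}\label{adm}
The points of $D$ that are not admissible have measure at most $C\sqrt\mu$.
\end{lem}

\begin{proof}
At such a point there are two possibilities. In the first, $\omega(I)$ is within $C\sqrt\mu|k|^{-d-1}$ of $k^\perp$ for some $k\ne0$. These slabs have total measure at most $C\sqrt\mu\sum|k|^{-d-1}\le C\sqrt\mu$.

In the second, $\omega(I)$ is within $\beta$ of two distinct hyperplanes $k^\perp$ and $k'^\perp$ with $|k|,|k'|\le K$. The sine of the angle between them is at least $K^{-2}$. So these points have total measure at most $CK^{2d+2}\beta^2\le\mu L^C\le\sqrt\mu$.
\end{proof}

\begin{prop}\label{NF}
Let $I_0$ be admissible, $r=r(I_0)$ and $T=r/(\lambda L^{2q+1})$. There is a real analytic symplectic change $\Psi$ on $\T^d_{\rho/4}\times B(I_0,r/2)$, periodic in $t$, which transforms $H$ into $\lambda^{-1}(h(t,I)+g(\theta,t,I))$. With $C$ independent of $C_1$,
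\begin{gather}
|\Psi-\id|_r\le C/C_1,\qquad|\p_Ih-\omega|\le Cr/C_1,\qquad\|\p_I^2h-\Omega\|\le\frac1{4M},\label{NF1}\\
|g-\mu(R-R_T)\circ\Psi|\le C\mu\lambda^{s+1},\qquad \|g\|_*\le\mu(\lambda/r)^sL^C.\label{NF2}
\end{gather}
In case (A) we also have $|\Psi-\id|_r\le C\mu/r^2$ and $|h-H_0|\le C\mu$.
\end{prop}

\begin{proof}
Since $r\ge\sqrt\mu K^{-d-1}$, for small $\ve$ we have
\begin{equation}\label{rl}
\mu\le r/C_1,\qquad r/\lambda\ge\lambda^{-1/3},\qquad 1\le T\le\lambda^{-1}.
\end{equation}
We normalize $H_0+\mu R_T=h_0+P$, where $h_0=H_0+\mu[R_T]$ and $|P|\le C\mu$. The term $\mu(R-R_T)$ is only composed with the changes of variables. Put $\cD=\cD(\rho/2,1/(2T),r)$.

\emph{Preparation.} We first reach a Hamiltonian $\lambda^{-1}(h_0+P_0)$ on $\cD$ with
\begin{equation}\label{e0}
|P_0|\le e_0,\qquad e_0\le C\mu,\qquad e_0\le CC_1^{-2}r^2 .
\end{equation}
In case (A) we take $P_0=P$.

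In case (B) we apply Lemma \ref{step} on $\cD(\rho,1/T,c_1\beta)$, with $\delta=\frac12$ and $\cN=\{|k|\le K\}\setminus\Z k_0$. The divisors are at least $\beta-2Mc_1\beta-C\mu\ge c_1\beta$, and $\mu/\beta^2\to0$. So the lemma applies, and the new domain contains $\cD$. Every harmonic of $P-P_\cN$ has $|k|\ge|k_0|$. Therefore $P_0=P-P_\cN+P_+$ satisfies
\[
|P_0|\le C\mu\bigl(\mathrm e^{-\rho|k_0|/4}+K^{-2d-2}+L^{-2q-1}\bigr)\le C\mu|k_0|^{-2d-2},
\]
which gives \eqref{e0}. In the norm $|\cdot|_r$ this change moves points by at most $C\mu/(\beta r)\le C/C_1$.

\emph{Iteration.} Put $\delta_j=\frac18(j+1)^{-2}$, $\cD_0=\cD$, $\cD_{j+1}=(1-\delta_j)\cD_j$ and $e_j=2^{-j}e_0$. Every $\cD_j$ contains $\frac34\cD$. Let $N=\lceil(s+1)\log_2\lambda^{-1}\rceil\le CL$.

Suppose that $j<N$ and $|P_j|\le e_j$ on $\cD_j$. We apply Lemma \ref{step} to $h_j+P_j$ with $\delta=\delta_j$ and $\cN=\{0<|k|\le K\}$, and set
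\[
h_{j+1}=h_j+[P_j],\qquad P_{j+1}=(P_j)_+ .
\]
The part $Q_j$ of $P_j$ with $|k|>K$ is put aside, and is only composed with the later changes.

We check that the induction continues. On $\cD_j$,
\[
|\p_Ih_j-\omega|\le C\mu+C\sum_{i<j}\frac{e_i}{\delta_ir}\le\frac{Cr}{C_1}.
\]
Since $|k\cdot\omega(I_0)|\ge8Mr|k|$ and $|\omega-\omega(I_0)|\le2Mr$, all divisors are at least $r$. The smallness condition of the lemma and the bound $|P_{j+1}|\le e_{j+1}$ both follow from
\[
\delta_j^{-q}\Bigl(\frac{e_j}{r^2}+\frac{\lambda T}r\Bigr)\le C(j+1)^{2q}\bigl(2^{-j}C_1^{-2}+L^{-2q-1}\bigr)\le C\bigl(C_1^{-2}+L^{-1}\bigr).
\]

The displacements of the $N$ steps add up to at most $Ce_0/r^2$. Hence every composition of consecutive steps maps $\frac12\cD$ into $\frac58\cD$. On the latter domain $|Q_j|\le C\mathrm e^{-\rho K/32}e_j$. Thus $P_N$ and the transported $Q_j$ have total size at most $C\mu\lambda^{s+1}$ on $\frac12\cD$. Together with \eqref{RT}, this proves \eqref{NF2} for $h=h_N$. Finally, $|h-h_0|\le2e_0$ on $\frac34\cD$, and the remaining assertions follow from Cauchy's estimates and \eqref{Om}.
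\end{proof}

\section{Kolmogorov's theorem with square integrable time dependence}\label{s3}

In this section the constants depend only on $d,\rho,M$, and $\Omega$ is a real symmetric matrix with $\|\Omega^{\pm1}\|\le M$.

\begin{thm}\label{L2}
Consider the Hamiltonian $\Lambda(h(t,J)+g(\theta,t,J))$ with $\Lambda\ge C$. Suppose that it is $2\pi$-periodic in $t$ and real analytic in $(\theta,J)\in\T^d_\rho\times B(0,4)$, that $h$ is continuous, and that
\[
\|\p_J^2h-\Omega\|\le\frac1{4M},\qquad \|g\|_*\le\eta .
\]
\begin{enumerate}
\item[(i)] At $t=0$, KAM tori cover $\T^d\times\{|J|\le1\}$ up to measure $C\Lambda^{3/4}\eta^{1/2}$.
\item[(ii)] Let $|J_0|\le1$ and $\nu=\frac\Lambda{2\pi}\int_0^{2\pi}\p_Jh(t,J_0)\,dt$. If $\nu\in DC(\gamma)$, $\gamma\le1$ and $\Lambda^2\eta\le c\gamma^2$, then there is a KAM torus with frequency $\nu$.
\end{enumerate}
These tori are graphs $J=U(\theta,t)$ with $|U|\le3$ and $\|\p_\theta U\|\le C\Lambda^{-1/2}$.
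\end{thm}

We reduce this to the classical KAM theorem for analytic maps. For the following form see Shang \cite{Shang}, or P\"oschel \cite{Pos} combined with \cite{KP}.

\begin{thm}[Classical KAM theorem]\label{KAM}
Let $\mathcal U=\T^d_{\rho_1}\times\{|\Re y|<4,\ |\Im y|<\rho_1\}$. Let $\nu(y)$ be a real analytic gradient map with $\|\p\nu-\Omega\|\le1/(4M)$. Let $\mathcal P$ be a real analytic exact symplectic map that is $\epsilon$-close on $\mathcal U$ to $(\theta,y)\mapsto(\theta+2\pi\nu(y),y)$. Suppose that $\epsilon\le c\gamma^2$ and $\gamma\le1$.

Then for each real $y_0$ with $|y_0|\le2$ and $\nu(y_0)\in DC(\gamma)$, there is an invariant analytic Lagrangian graph $y=u(\theta)$ with $\|u-y_0\|_{C^1}\le C\sqrt\epsilon$. On it, $\mathcal P$ is analytically conjugate to the translation by $2\pi\nu(y_0)$. These graphs cover $\T^d\times\{|y|\le1\}$ up to measure $C\gamma$. The constants depend only on $d,\rho_1,M$.
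\end{thm}

The size of $\nu(0)$ plays no role here, since $\nu$ matters only modulo $\Z^d$.

Let $G(t)=\sup_{\theta,J}|g|$. For real $J_0$ with $|J_0|\le3$ and $0\le t\le2\pi$, define
\[
\phi(t,J_0)=\int_0^t\p_Jh(\tau,J_0)\,d\tau,\qquad
W(\varphi,t,J_0)=\Lambda^2\int_0^t(g-[g])\bigl(\varphi+\Lambda\phi(\tau,J_0),\tau,J_0\bigr)\,d\tau .
\]
Put $w(t,J_0)=\sup_{\varphi\in\T^d_{\rho/2}}|\p_\varphi W|$. Clearly $w\le C\Lambda^2\eta$. In the mean over $J_0$ one gains a factor $\Lambda^{-1/2}$; compare \cite[Lemma 2.4]{Lai} for $d=1$.

\begin{lem}\label{osc}
For every $t\in[0,2\pi]$ we have $\int_{|J_0|\le2}w(t,J_0)^2\,dJ_0\le C\Lambda^3\eta^2$.
\end{lem}

\begin{proof}
Let $\zeta\ge0$ be smooth, supported in $|J|<3$ and equal to $1$ on $|J|\le2$. For $k\ne0$,
\[
\int\zeta|\hat W(k,t,J)|^2dJ=\Lambda^4\int_0^t\!\!\int_0^t\!\int\zeta\,\hat g(k,\tau,J)\overline{\hat g(k,\tau',J)}\,\mathrm e^{\ii\Lambda|k|(\tau-\tau')f(J)}\,dJ\,d\tau\,d\tau' ,
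\]
where $f(J)$ is the time average of $k\cdot\p_Jh/|k|$ between $\tau'$ and $\tau$.

The Hessian condition gives $|\nabla f|\ge3/(4M)$. By Cauchy's estimates it also bounds the derivatives of $f$ of orders one to three. The amplitude and its first two derivatives are at most $C\mathrm e^{-2\rho|k|}G(\tau)G(\tau')$. Two integrations by parts bound the integral in $J$ by
\[
C\mathrm e^{-2\rho|k|}G(\tau)G(\tau')(1+\Lambda|\tau-\tau'|)^{-2}.
\]
Young's inequality now gives $\int\zeta|\hat W|^2dJ\le C\Lambda^3\eta^2\mathrm e^{-2\rho|k|}$. Since $w\le\sum_k|k|\mathrm e^{\rho|k|/2}|\hat W(k,t,J_0)|$, Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
We may assume $0<\Lambda^{3/2}\eta\le1$, so that $w\le C\Lambda^{1/2}$. For $|J_0|\le2$ put
\[
\epsilon(J_0)=\|w(\cdot,J_0)\|_{L^2(0,2\pi)}+w(2\pi,J_0)+\Lambda\eta .
\]
By the pointwise bound on $w$ and Lemma \ref{osc},
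\begin{equation}\label{eps}
\epsilon(J_0)\le C\Lambda^2\eta,\qquad\int_{|J_0|\le2}\epsilon(J_0)^2\,dJ_0\le C\Lambda^3\eta^2 .
\end{equation}

Fix $J_0$ such that $\epsilon=\epsilon(J_0)$ is less than a small constant. Substitute $\theta=\varphi+\Lambda\phi(t,J_0)$ and $J=J_0+y/\Lambda$. Up to a function of $t$, the new Hamiltonian is $h_*(t,y)+\p_tW+\mathcal E$, where
\[
h_*(t,y)=\Lambda^2\bigl(h(t,J_0+y/\Lambda)-h(t,J_0)\bigr)-\Lambda\p_Jh(t,J_0)\cdot y .
\]
For $|y|\le\Lambda$ we have $\|\p_y^2h_*\|\le2M$, $|\p_yh_*|\le2M|y|$ and $|\mathcal E|\le C\Lambda G(t)|y|$.

The further substitution $y=z-\p_\varphi W$ removes $\p_tW$. It leaves $h_*(t,z)+\mathcal E'$, where
\[
|\mathcal E'|\le C\bigl(w+w^2+\Lambda G(1+w)\bigr)\qquad\text{for }\varphi\in\T^d_{\rho/2},\ |z|\le8 .
\]
The time integral of the right side is at most $C\epsilon$. Take $\rho_1=\rho/(100M)$. By Cauchy's estimates and Gronwall's inequality, the solutions starting in $\mathcal U$ stay $C\epsilon$-close to those of $h_*$ for $0\le t\le2\pi$.

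Now $W=0$ at $t=0$, and $w(2\pi,J_0)\le\epsilon$. Hence the period map in the variables $(\theta,y)$, which is exact symplectic, is $C\epsilon$-close on $\mathcal U$ to
\[
(\theta,y)\mapsto(\theta+2\pi\nu(y),y),\qquad\nu(y)=\frac\Lambda{2\pi}\int_0^{2\pi}\p_Jh(t,J_0+y/\Lambda)\,dt .
\]
So Theorem \ref{KAM} applies. The flow carries its invariant graphs to graphs of slope $O(\sqrt\epsilon)$ in $(\varphi,z)$. Since $J=J_0+(z-\p_\varphi W)/\Lambda$, they give KAM tori with the stated bounds. Part (ii) now follows from the first inequality in \eqref{eps}.

For (i), take $\gamma=C\sqrt\epsilon$. The tori then cover $\T^d\times B(J_0,1/\Lambda)$ up to measure $C\sqrt{\epsilon(J_0)}\,\Lambda^{-d}$. This bound is trivially true when $\epsilon(J_0)$ is not small. Cover the unit ball by a grid of cubes of diameter $1/\Lambda$. In each cube choose a point $J_0$ where $\sqrt\epsilon$ does not exceed its mean on that cube. By \eqref{eps} and H\"older's inequality, the uncovered measure is at most $C\int_{|J_0|\le2}\sqrt\epsilon\,dJ_0\le C\Lambda^{3/4}\eta^{1/2}$.
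\end{proof}

\section{Proof of the KAM theorem and of its sharpness}\label{s4}

Let $I_0$ be admissible and $r=r(I_0)$. In Proposition \ref{NF} substitute $I=I_0+rJ/16$. We obtain a Hamiltonian as in Theorem \ref{L2}, with $\rho/8$ in place of $\rho$ and
\begin{equation}\label{scale}
\Lambda=\frac r{16\lambda},\qquad\eta=\Bigl(\frac{16}r\Bigr)^2\|g\|_* .
\end{equation}
By \eqref{rl}, $\Lambda$ is large. For large $C_1$, the map $\Psi$ is $C^1$-close to the identity in $(\theta,J)$. It therefore sends the tori of Theorem \ref{L2} to KAM tori of $H$. Also, the image of $\T^d\times B(I_0,r/16)$ contains $\T^d\times B(I_0,r/32)$. Since $\Psi$ preserves volume,
\begin{equation}\label{local}
\Leb\bigl(\mathcal G_\ve\cap(\T^d\times B(I_0,r/32))\bigr)\le Cr^d\,\lambda^{-3/4}r^{-1/4}\|g\|_*^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Here $r\ge c_1\Delta$, so $I_0$ satisfies (A). Let $\bar h$ be the time average of $h$. By \eqref{NF1}, the map $I\mapsto I-\Omega^{-1}(\p\bar h(I)-\omega(I_0))$ is a contraction of the closed real ball $|I-I_0|\le r/16$. At its fixed point, the frequency in Theorem \ref{L2}(ii) is $\lambda^{-1}\omega(I_0)$. By \eqref{NF2} and \eqref{scale},
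\[
\Lambda^2\eta\le\mu\lambda^{s-2}\Delta^{-s}L^C=\ve^{a(s-1)-b}\Delta^{-s}L^C .
\]
This is at most $c\gamma^2$ if the constant in Theorem \ref{main} is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{adm} we need only consider admissible actions. Vitali's lemma gives finitely many admissible points $I_i$, with $r_i=r(I_i)$, such that the real balls $B_i=B(I_i,r_i/160)$ are disjoint and the balls $B(I_i,r_i/32)$ cover the admissible set.

We have $r(I)\le2r_i$ on $B_i$, and $\Leb\{I\in D_\rho\cap\R^d:r(I)\le x\}\le CK^dx$. Hence $\sum_{r_i\le x}r_i^d\le CK^dx$. By \eqref{local} and \eqref{NF2}, the balls with $x/2<r_i\le x$ contribute at most
\begin{equation}\label{dyad}
\sqrt\mu\,(x/\lambda)^{(3-2s)/4}L^C
\end{equation}
to $\Leb\mathcal G_\ve$. There are $O(L)$ dyadic values of $x$ to consider, and $x/\lambda\ge\lambda^{-1/3}$ for each of them. The sum is $o(\sqrt\mu)$ if $s>3/2$, and at most $\sqrt\mu L^C$ if $s=3/2$. This proves the assertion in these cases.

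Now let $s<3/2$, so that $\ve^\kappa=\sqrt\mu\,\lambda^{(2s-3)/4}$. By \eqref{dyad}, the balls with $r_i\le L^{-C_2}$ contribute at most $\ve^\kappa$ if $C_2$ is large. On the other balls we remove the logarithm by one more averaging step.

Let $I_0=I_i$ with $r=r_i>L^{-C_2}$; this is case (A). Divide the pairs $(k,l)$ with $|k|\le K$ and $|l|>T$ into the set
\[
\mathcal S=\{(k,l):|k\cdot\omega(I_0)+\lambda l|\le4Mr|k|\}
\]
and its complement $\mathcal S'$. The pairs with $k=0$ belong to $\mathcal S'$. For $(k,l)\in\mathcal S'$ and $|I-I_0|\le r$ we have $|k\cdot\omega(I)+\lambda l|\ge L^{-C}(1+\lambda|l|)$. Put
\[
\chi=\mu\sum_{(k,l)\in\mathcal S'}\frac{\hat R(k,l,I)\,\mathrm e^{\ii(k\cdot\theta+lt)}}{\ii(k\cdot\omega(I)+\lambda l)} .
\]
By \eqref{pars}, \eqref{cap2} and the Cauchy--Schwarz inequality, on the domain of Proposition \ref{NF},
\[
|\chi|\le\mu L^C,\qquad\|\chi\|_*+\lambda\|\p_t\chi\|_*\le\mu\lambda^sL^C,\qquad\{H_0,\chi\}-\lambda\p_t\chi=-\mu R_{\mathcal S'} .
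\]
Here $R_{\mathcal S'}$, and likewise $R_{\mathcal S}$, is the corresponding part of the Fourier series of $R$. By \eqref{lie}, the time-one map $\Phi$ of $\chi$ leaves $h$ unchanged and replaces $g$ by
\[
g'=g\circ\Phi+\int_0^1(\{h,\chi\}-\lambda\p_t\chi)\circ\Phi^u\,du .
\]
The differences $h-H_0$, $\Psi-\id$ and $\Phi^u-\id$ are all at most $\mu L^C$. The harmonics of $\mu(R-R_T)$ with $|k|>K$ contribute at most $C\mu\lambda^{s+1}$. Using \eqref{NF2}, $\lambda\le\mu$ and Cauchy's estimates, we get
\begin{equation}\label{gp}
\|g'-\mu R_{\mathcal S}\|_*\le\mu^2\lambda^sL^C\qquad\text{on }\T^d_{\rho/8}\times B(I_0,r/4).
\end{equation}
Since $\Psi\circ\Phi$ is still $C^1$-close to the identity in $(\theta,J)$, \eqref{local} holds with $g'$ in place of $g$.

It remains to estimate $R_{\mathcal S}$. For $k\ne0$ let
\[
a_{kl}=\sup_{D_\rho}|\hat R(k,l,\cdot)|,\qquad \xi_k(I)=k\cdot\omega(I)/|k| .
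\]
Let $m_k$ be the measure on $\R$ with mass $w_l^{2s}a_{kl}^2$ at $-\lambda l/|k|$ for each $l$. Its total mass is at most $C\mathrm e^{-2\rho|k|}$, by \eqref{cap2}. Let $m_k^*$ be its Hardy--Littlewood maximal function.

Let $I\in B_i$ and $(k,l)\in\mathcal S$. Then $|\xi_k(I)+\lambda l/|k||\le6Mr$. Also $w_l\ge c|\xi_k(I)|/\lambda$, because $8Mr\le|\xi_k(I_0)|\le C$. Therefore
\[
\sum_{l:(k,l)\in\mathcal S}a_{kl}^2\le C\lambda^{2s}|\xi_k(I)|^{-2s}\,r\,m_k^*(\xi_k(I)).
\]
By \eqref{pars}, $\|R_{\mathcal S}\|_*\le C\sum_k\mathrm e^{\rho|k|/4}\bigl(\sum_{l:(k,l)\in\mathcal S}a_{kl}^2\bigr)^{1/2}$. So by \eqref{gp}, the right side of \eqref{local} for $g'$ is at most
\[
C\ve^\kappa\int_{B_i}\Bigl(1+\sum_{k\ne0}\mathrm e^{\rho|k|/8}\,|\xi_k(I)|^{-s/2}\,m_k^*(\xi_k(I))^{1/4}\Bigr)\,dI .
\]

We sum over the disjoint balls $B_i$. The image of Lebesgue measure on $D_\rho\cap\R^d$ under $\xi_k$ has bounded density on a bounded interval, uniformly in $k$. Choose $p$ with $4/3<p<2/s$. On that interval $|\xi|^{-s/2}$ belongs to $L^p$. Since the dual exponent $p'$ is less than $4$, the weak $(1,1)$ inequality gives
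\[
\|(m_k^*)^{1/4}\|_{L^{p'}}\le Cm_k(\R)^{1/4}\le C\mathrm e^{-\rho|k|/2}.
\]
By H\"older's inequality the sum over $k$ converges, and the total is at most $C\ve^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $s\ge3/2$ take $H_0=\frac12\sum_j(I_j-\frac32)^2$ and $R=\cos\theta_1$. The function $\frac12(I_1-\frac32)^2+\mu\cos\theta_1$ is a first integral, so it is constant on each KAM torus. Its value there is at least $\mu$, since the torus has points with $\theta_1=0$. The set where this function is less than $\mu$ has measure at least $c\sqrt\mu$.

For $s<3/2$ take $H_0=\frac12|I|^2$. Choose a real $\psi\in C_c^\infty(-1,1)$ with $\int\psi=1$, and define $R$ for $0\le t\le2\pi$ by
\[
R=\lambda^{s-1/2}\psi(\tau)\cos(\theta_1-\tau I_1),\qquad\tau=(t-\pi)/\lambda .
\]
Since $|\tau|\le1$ on the support of $\psi$, condition (1) holds uniformly in $\ve$, by scaling. Hamilton's equations show that $\phi=\theta_1-\tau I_1$ is constant for $0\le t\le2\pi$. Over this interval $I_1$ changes by $\mu\lambda^{s-1/2}\sin\phi$. Thus, in the variables $Y=2\pi I_1/\lambda$ and $\phi=\theta_1+Y/2$ at $t=0$, the period map is exactly the standard map
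\[
Y'=Y+Q\sin\phi,\qquad\phi'=\phi+Y',\qquad Q=2\pi\ve^{a(s-1/2)-b}.
\]

On a KAM torus the integrals $I_2,\dots,I_d$ are constant. Since its sections are Lagrangian, $I_1$ depends only on $\theta_1$ at $t=0$. So the torus gives an essential analytic invariant curve of the standard map. By Birkhoff's theorem this curve is a Lipschitz graph over $\phi$, hence an analytic graph. We now argue as in Mather \cite{Mather}. Along an orbit on the curve, the derivatives $\xi_j=d\phi_j/d\phi_0$ are positive and satisfy
\begin{equation}\label{jac}
\xi_{j+1}-2\xi_j+\xi_{j-1}=Q\,\xi_j\cos\phi_j .
\end{equation}
Taking $\phi_j=\pi$ gives $Q<2$. If $s\le\frac12+\frac ba$, then $Q\ge2\pi$. This proves (ii).

Otherwise $Q$ is small. Let $N=\lceil5/\sqrt Q\rceil$, and suppose that $\cos\phi_j\le-\frac12$ for $0<j<N$. Multiply \eqref{jac} by $\sin(\pi j/N)$ and sum by parts. This gives $4\sin^2(\pi/2N)\ge Q/2$, which is false. So no such orbit lies on a KAM torus.

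In the norm $|\phi|+|Y|/\sqrt Q$ the map has Lipschitz constant at most $1+3\sqrt Q$. Hence $\cos\phi_j\le-\frac12$ for $0\le j\le N$ on a ball of fixed small radius, in this norm, around each fixed point $(\pi,2\pi l)$. These balls fill a proportion at least $c\sqrt Q\ge c\ve^\kappa$ of the phase space. This proves (i).
\end{proof}

\section{Application to networks of Duffing oscillators}\label{s5}

The oscillator $\ddot x+x^{2n+1}=0$ has action-angle variables in which
\[
x=I^{\frac1{n+2}}X(\theta),\qquad \tfrac12\dot x^2+\tfrac1{2n+2}x^{2n+2}=h(I):=c_nI^{\frac{2n+2}{n+2}} .
\]
Here $X$ is real analytic with minimal period $2\pi$; see \cite{DZ}. Replace $(x,\dot x)$ by $(Ax,A^{n+1}y)$. Then \eqref{net} has Hamiltonian $\lambda^{-1}(H_0+\mu R)$, where $\lambda=A^{-n}$, $\mu=A^{-1}$ and
\begin{equation}\label{scaled}
H_0=\sum_j\Bigl(\frac{y_j^2}2+\frac{x_j^{2n+2}}{2n+2}\Bigr)=\sum_jh(I_j),\qquad R=\sum_\alpha A^{|\alpha|-2n-1}p_\alpha(t)x^\alpha .
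\end{equation}

\subsection{Quasi-periodic solutions}

\begin{proof}[Proof of Theorem \ref{duff}]
The set of initial data in question becomes $\T^m\times D$ for a fixed cube $D\subset(0,\infty)^m$. On this cube $H_0$ is non-degenerate. Since $w_l\le A^n$,
\[
A^{|\alpha|-2n-1}w_l^s\le w_l^{\,s-(2n+1-|\alpha|)/n}\le(1+|l|)^{s_\alpha}.
\]
So $R$ satisfies \eqref{cap} uniformly in $A$. Theorem \ref{main}(i), with $\ve=1/A$, $a=n$ and $b=n-1$, gives the first assertion. The part of $\{E\le A^{2n+2}\}$ where some $E_j<\delta A^{2n+2}$ has a relative volume which is independent of $A$ and tends to zero with $\delta$. This gives the second assertion.
\end{proof}

\subsection{Slow growth and recurrence}

We use Nekhoroshev's method \cite{Nek} in the form of an argument by contradiction, as in \cite{BN}; see \cite{Bou} for slow time dependence. The additional point here is that the action-angle variables are singular at $I_j=0$. Stability estimates are used to bound the measure of wandering sets in \cite{LMS}.

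Let $\omega_j=h'(I_j)$. This is a continuous function on the whole phase space, and $I_j$ is a constant multiple of $\omega_j^{1+2/n}$. Since $2+2/n\le4$,
\begin{equation}\label{conv}
(\omega-\omega')\cdot(I-I')\ge c|\omega-\omega'|^4\qquad\text{if }|\omega-\omega'|\le1 .
\end{equation}

\begin{lem}\label{drift}
Let the $p_\alpha$ be $C^\infty$. Fix $N,\delta>0$, let $A$ be large, and put $K=A^\delta$. Let $r\le1$, and suppose that $\sigma=r/K^2\ge A^{-1/20}$. Let $\omega^0\in[0,C]^m$ have no component in $(\sigma,r]$, and put
\[
V=\operatorname{span}\{k\in\Z^m:|k|\le K,\ |k\cdot\omega^0|\le r\}.
\]
Suppose that a solution of the scaled system satisfies $|\omega(t)-\omega^0|\le\sigma$ on a time interval of length at most $A^N$. Then the projection of $I(t)$ onto $V^\perp$ varies by at most $A^{-1/2}$ on this interval.
\end{lem}

\begin{proof}
Let $S=\{j:\omega_j^0>r\}$. For $j\in S$ use the coordinates $\theta_j$ and $u_j=(\omega_j-\omega^0_j)/\sigma$. For $j\notin S$ use $u_j=(\sigma^{-1/n}x_j,\sigma^{-(n+1)/n}y_j)$. Along the solution, $u$ stays in a fixed ball.

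Write $f=\cO(\eta)$ if $f$ and each of its derivatives in $(\theta_S,u,t)$ are bounded by a constant times $\eta$ on a larger fixed ball. The constants may depend on the order of the derivative but not on $A$. The ball will be shrunk finitely many times. In these coordinates:
\begin{itemize}
\item $R=\cO(1)$;
\item the coefficients of the Poisson bracket are $\cO(\sigma^{-3})$;
\item the vector field of $H_0$ is $\sum_{j\in S}\omega_j^0\p_{\theta_j}+\cO(\sigma)$.
\end{itemize}

Suppose the Hamiltonian has the form $\lambda^{-1}(H_0+Z+P)$. Here $Z=\cO(\mu)$ has only harmonics $k\in\Z^S\cap V$, and $P=\cO(\eta)$ with $\eta\le\mu$. Initially $Z=0$ and $\eta=\mu$. Let $\cN=\{k\in\Z^S\setminus V:|k|\le K\}$, and solve $\sum_{j\in S}\omega_j^0\p_{\theta_j}\chi=P_\cN$. The divisors exceed $r$. Hence $\chi=\cO(\eta/r)$, its vector field is $\cO(\eta\sigma^{-4})$, and
\[
\{H_0,\chi\}=-P_\cN+\cO(\eta\sigma/r).
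\]
Apply \eqref{lie}, and add to $Z$ the harmonics of $P$ that lie in $V$. The harmonics with $|k|>K$ sum to $\cO(\eta/K)$. So the new remainder is
\[
\cO\bigl(\eta\,(\sigma/r+\mu\sigma^{-4}+\lambda/r+1/K)\bigr)=\cO(\eta/K).
\]
After a number of steps independent of $A$ we reach $\eta\le\lambda A^{-N-1}$. The total change of variables differs from the identity by $\cO(\mu\sigma^{-4})=\cO(A^{-4/5})$.

Let $v\perp V$ be a unit vector. For $j\notin S$ the $j$-th basis vector belongs to $V$, so $v_j=0$. Thus $v\cdot I=\cO(1)$, and it commutes with $H_0$ and $Z$. In the new variables it changes by $O(1/A)$ in time $A^N$. In the old variables it therefore changes by $O(A^{-4/5})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
Solutions are global, because $E+F$ is comparable to $E$ at infinity and $|\p_tF|\le C(1+E)$.

Fix $N$. We claim that, for large $A$, a solution of the scaled system cannot pass from $H_0=1$ at a time $t_0$ to $H_0=2$ at a time $t_*$ with $|t_*-t_0|\le A^N$. Suppose that one does, say with $t_*>t_0$. Then $|\omega(t_*)-\omega(t_0)|\ge c$. Put
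\[
K=A^\delta,\qquad r_0=K^{-m-9},\qquad r_{i+1}=r_i^5,\qquad\sigma_i=r_i/K^2,
\]
with $\delta$ so small that $\sigma_m\ge A^{-1/20}$. Given $t_i$, let $V_i$ be the space in Lemma \ref{drift} for $r=r_i$ and $\omega^0=\omega(t_i)$. Let $\Pi_i$ be the orthogonal projection onto $V_i$. For $i=0,\dots,m$ we find $t_{i+1}\in[t_i,t_*]$ with
\begin{equation}\label{next}
|\omega(t_{i+1})-\omega(t_i)|\le\sigma_i,\qquad|\Pi_i\omega(t_{i+1})|\ge c\sigma_i^4 .
\end{equation}

If some $\omega_j(t_i)$ lies in $(\sigma_i,r_i]$, then the $j$-th basis vector belongs to $V_i$, and we take $t_{i+1}=t_i$. Otherwise let $t'$ be the first time after $t_i$ with $|\omega(t')-\omega(t_i)|=\sigma_i$. It precedes $t_*$, since $\sum\sigma_i=o(1)$. By \eqref{conv} and Lemma \ref{drift},
\[
c\sigma_i^4\le C|\Pi_i(\omega(t')-\omega(t_i))|+A^{-1/2}.
\]
As $\sigma_i^4\ge A^{-1/5}$, one of $t_i$ and $t'$ can serve as $t_{i+1}$.

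We have $V_{i+1}\subset V_i$, because $r_{i+1}+K\sigma_i\le r_i$. Suppose that equality holds. Then $V_i$ has a basis of integer vectors $k$ with $|k|\le K$ and $|k\cdot\omega(t_{i+1})|\le r_{i+1}$. Its Gram determinant is at least one, so the dual basis vectors have length at most $K^{m-1}$. This gives
\[
|\Pi_i\omega(t_{i+1})|\le mK^{m-1}r_{i+1}\le mK^{-2}\sigma_i^4,
\]
contrary to \eqref{next}. Hence $V_0\supsetneq\dots\supsetneq V_{m+1}$, which is impossible in $\R^m$. The claim follows.

Since $N$ is arbitrary, $E(t)\le C_\delta(1+|t|)^\delta$ for every $\delta>0$, uniformly for initial data in a bounded set. Let $\mathcal P$ be the period map, $B$ a ball, and $B'$ the set of points of $B$ that never return to $B$. The sets $B',\mathcal PB',\dots,\mathcal P^jB'$ are disjoint and have equal volume. By the growth bound they lie in a set of volume $o(j)$. Thus $B'$ is null. Letting $B$ run through a countable basis proves recurrence almost everywhere.
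\end{proof}

\subsection{Unbounded solutions}

We use Arnold's mechanism \cite{Arn} along the cylinder of synchronized motions. The required splitting must be present at all large energies for one analytic function $p$. We obtain it by a category argument; see \cite{CL,GT} for other genericity results on analytic diffusion.

We recall three facts about a normally hyperbolic invariant cylinder of a smooth exact symplectic map in dimension four. In our case the cylinder is a union of invariant circles, and tangent vectors to it grow at most linearly under iteration. The facts are local along these circles, and we apply them only in compact annuli.
\begin{enumerate}
\item[(N1)] The stable and unstable manifolds $W^s,W^u$ are foliated by curves $W^s(q),W^u(q)$, with $q$ in the cylinder. Compact pieces of these curves depend in a $C^2$ way on $q$ and on parameters. If the family of maps changes little in $C^\ell$, with $\ell$ large, then normal hyperbolicity persists and these families of curves change little in $C^1$ \cite{Fen,HPS}.
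\item[(N2)] Suppose that $W^u(q)$ meets $W^s$ transversally at a point of $W^s(q')$, smoothly in $q$. Then the scattering map $q\mapsto q'$ is exact symplectic \cite{DLS}.
\item[(N3)] Suppose that an arc meets $W^s$ transversally at a point of $W^s(q)$, and let $q_j$ be the iterates of $q$. Then the $j$-th iterate of the arc approaches pieces of $W^u(q_j)$ of any fixed size, in the $C^1$ sense, as $j\to\infty$ \cite{Sab}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{unb}]
The oscillators with $j>2$ decouple, so let $m=2$. Let $\mathcal A$ be the Banach space of real analytic $2\pi$-periodic functions that are holomorphic and bounded on $|\Im t|<1$. We work with the unscaled system.

For every $p$, the cylinder $\mathcal C=\{\theta_1=\theta_2,\ I_1=I_2\}$ is invariant. The period map $\mathcal P$ rotates its circle $\mathcal C_I=\{I_1=I_2=I\}\cap\mathcal C$ by the angle $2\pi h'(I)$.

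\emph{Step 1: the limit system.} Given a large $I_*$, put $\omega=h'(I_*)$ and use the chart
\[
\theta_{1,2}=\omega t+\vartheta\pm\psi/2,\qquad I_{1,2}=I_*+I_*^{2/(n+2)}(Y/2\pm\eta),
\]
with $(\vartheta,\psi)\in\T\times\R$. The cylinder is given by $\eta=0$, $\psi\in2\pi\Z$. Write
\[
\bigl(X(\vartheta+\psi/2)-X(\vartheta-\psi/2)\bigr)^2=\sum_{j\in\Z}u_j(\psi)\mathrm e^{\ii j\vartheta}.
\]
All $u_j$ vanish to second order on $2\pi\Z$. The function $u_0$ is positive elsewhere, and $u_0''(0)>0$. For $0<\psi<2\pi$ the left side has zeros in $\vartheta$ but is not identically zero. So we can fix $k\ge1$ with $u_k\not\equiv0$ on $(0,2\pi)$.

We shall perturb $p$ to $p_\zeta=p+2\Re(\zeta\mathrm e^{-\ii lt})$, with $\zeta\in\mathbb C$, $|\zeta|\le1$. The integer $l=l(I_*)$ is chosen so that $\varpi=k\omega-l$ lies in a closed interval $\mathcal I$ of length one, fixed in Step 2. Let $c_*=h''(1)$. In the chart, the Hamiltonian with coefficient $p_\zeta$ is
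\[
c_*(Y^2/4+\eta^2)-p_\zeta(t)\sum_ju_j(\psi)\mathrm e^{\ii j(\vartheta+\omega t)}+O(1/\omega).
\]
Its slowly varying part is
\begin{equation}\label{Hbar}
\bar H=c_*(Y^2/4+\eta^2)-p(t)u_0(\psi)-2\Re\bigl(\zeta\mathrm e^{\ii(\varpi t+k\vartheta)}u_k(\psi)\bigr).
\end{equation}
The other terms have time primitives of size $O(1/\omega)$, together with all derivatives in the phase variables and $\zeta$. One averaging step and Gronwall's inequality then show that the two flows differ by $O(1/\omega)$ for $0\le t\le2\pi$. This holds in every $C^\ell$ norm on compact sets, jointly with $\zeta$, and uniformly for $p$ bounded in $\mathcal A$.

In the non-rotating angle $\vartheta+\omega t$, the system \eqref{Hbar} is $2\pi$-periodic. Its period map $\bar{\mathcal P}$ is therefore $O(1/\omega)$-close to $\mathcal P$. It depends on $I_*$ only through $\omega\bmod1$ and $\varpi$, which range over a compact set.

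\emph{Step 2: a transverse homoclinic orbit.} For $\zeta=0$, the system \eqref{Hbar} is the product of a free rotor and the pendulum $c_*\eta^2-p(t)u_0(\psi)$. If $p\equiv B^2$, this pendulum has a separatrix $\psi_0(Bt)$ from $0$ to $2\pi$, with $\psi_0$ independent of $B>0$. Put
\[
f_j(\xi)=\int_\R u_j(\psi_0(t))\mathrm e^{\ii\xi t}\,dt .
\]
These functions are continuous, $f_0(0)>0$, and $f_k\not\equiv0$. Choose $B$ so large that $f_0(1/B)\ne0$ and $f_k(\varpi/B)\ne0$ for all $\varpi$ in some closed interval $\mathcal I$ of length one.

Let $p_0=B^2+\epsilon\cos t$. The Melnikov potential of this perturbation is a nonzero multiple of $\Re(\mathrm e^{\ii t_0}f_0(1/B))$, which has a non-degenerate critical point $t_0$. So for small $\epsilon>0$ the forced pendulum has a transverse homoclinic orbit $\psi_*$. As $\epsilon\to0$ it converges to $\psi_0(B(t-t_0))$, with uniformly exponential tails. We fix $\epsilon$ so small that
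\begin{equation}\label{Mel}
\mathcal M(\varpi):=\int_\R u_k(\psi_*(t))\mathrm e^{\ii\varpi t}\,dt\ne0\qquad\text{for all }\varpi\in\mathcal I .
\end{equation}

\emph{Step 3: the jump of the action.} Consider $\bar{\mathcal P}$ with $p=p_0$ and $\zeta=0$. The cylinder is normally hyperbolic for this map. For each $q=(\vartheta,Y)$, the orbit $\psi_*$ gives a transverse intersection of $W^u(q)$ with $W^s$. The corresponding scattering map is the identity in the coordinates $(\vartheta,Y)$.

By (N1) and Step 1, these intersections persist for $\mathcal P$ when $|Y|\le1$, $\zeta$ is small, $p$ lies in a small open ball $\mathcal V\subset\mathcal A$ around $p_0$, and $I_*\ge I_{\min}$. Write the scattering map as
\[
(\vartheta,Y)\mapsto\bigl(\vartheta',\,Y+\Xi(\vartheta,Y;p_\zeta)\bigr).
\]
It is $C^1$-close to the identity. By (N2), $\oint\Xi\,d\vartheta'=0$ on each circle $Y=\text{const}$. Hence
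\begin{equation}\label{pos}
\Xi(\cdot,Y;p)\not\equiv0\quad\Longrightarrow\quad\max_\vartheta\Xi(\vartheta,Y;p)>0 .
\end{equation}

\emph{Step 4: the choice of $p$.} Let
\[
Z(Y,\zeta)=\frac1{2\pi}\int_\T\Xi(\vartheta,Y;p_\zeta)\mathrm e^{-\ii k\vartheta}\,d\vartheta .
\]
For the limit system with $p=p_0$, the jump is the integral of $\dot Y=-\p_\vartheta\bar H$ along the homoclinic orbit. At $Y=0$ it equals $2\Re(\ii k\zeta\mathrm e^{\ii k\vartheta}\mathcal M(\varpi))+o(|\zeta|)$. In that case
\[
Z(0,\zeta)=\ii k\mathcal M(\varpi)\zeta+o(|\zeta|).
\]
Now shrink $\mathcal V$ and increase $I_{\min}$. By \eqref{Mel}, (N1) and compactness, there is $\delta_0\in(0,\frac12)$ with the following property for the true system. For all $p\in\mathcal V$ and $I_*\ge I_{\min}$, the real $2\times2$ derivative $\p_\zeta Z$ is invertible on $\{|Y|<2\delta_0,\ |\zeta|<\delta_0\}$.

Fix $I_*$ and $p$. The zero set of $Z$ in this region is a one-dimensional $C^1$ manifold, so its projection to the $\zeta$-plane is null. Thus there are arbitrarily small $\zeta$ with $Z(Y,\zeta)\ne0$ for all $|Y|\le\delta_0$. Since $l$ is fixed, $p_\zeta\to p$ in $\mathcal A$ as $\zeta\to0$. It follows that the set
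\[
\{p\in\mathcal V:\ \Xi(\cdot,Y;p)\not\equiv0\text{ for every }|Y|\le\delta_0\}
\]
is dense in $\mathcal V$. It is open by continuity.

Choose countably many $I_*\ge I_{\min}$ whose annuli $|Y|\le\delta_0$ cover all circles $\mathcal C_I$ with $I\ge I_{\min}$. By Baire's theorem we can fix a $p$ that belongs to all the corresponding sets.

\emph{Step 5: an unbounded orbit.} From now on $W^s$ is the stable manifold of $\bigcup_{I>I_{\min}}\mathcal C_I$. Let $U$ be an open set meeting $W^s$, and let
\[
\mathcal J=\{I>I_{\min}:\ U\text{ meets }W^s(q)\text{ for some }q\in\mathcal C_I\}.
\]
This set is nonempty and open. We claim that it is unbounded.

Suppose that $I_\infty=\sup\mathcal J<\infty$. In one of our charts, $\mathcal C_{I_\infty}$ is a circle $Y=Y_\infty$ with $|Y_\infty|\le\delta_0$. By \eqref{pos}, $\Xi(\vartheta_0,Y_\infty;p)>0$ for some $\vartheta_0$. Choose $I\in\mathcal J$ with $h'(I)$ irrational, so close to $I_\infty$ that its coordinate $Y$ satisfies $Y+\Xi(\vartheta_0,Y;p)>Y_\infty$.

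The set $U$ contains an arc transverse to $W^s$ at a point of some $W^s(q)$ with $q\in\mathcal C_I$. The orbit of $q$ is dense in $\mathcal C_I$. By (N3), the iterates of the arc accumulate in $C^1$ on compact pieces of $W^u(\vartheta_0,Y)$. This curve crosses $W^s$ transversally, on a leaf whose base point has action greater than $I_\infty$. Hence some iterate of the arc does the same. Since each circle is invariant, $\mathcal J$ contains a number greater than $I_\infty$. This contradiction proves the claim.

Consequently, for each $N$, the set $U$ contains a point of $W^s$ whose forward orbit reaches $\{E>N\}$. The same is true of all points in a small closed ball in $U$ centered there. The interior of this ball again meets $W^s$. Repeating the argument for $N=1,2,\dots$ gives nested closed balls. Any common point of these balls has an unbounded forward orbit.
\end{proof}

\end{document}
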